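\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{Perpetual Scheduling Beyond Matroids:\\ When the Height Is Bounded and How to Achieve It}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In combinatorial bamboo garden trimming, the $n$ elements of an independence system grow at fixed rates, and one independent set is cut in each step. Mendoza-Cadena, Merino, Nielsen, and Schewior showed that the height can be kept at $2$ on matroids, while arbitrary systems may force height $\Theta(\log n)$. They asked whether the height on $\ell$-systems is bounded by a function of $\ell$.

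We answer this question. The answer is no: even $(1+\eps)$-systems can force height $\Omega(\log\log n)$. It becomes yes if all contractions are also $\ell$-systems, that is, on $\ell$-extendible systems. There we guarantee height below $2\ell$, which extends the optimal bound for matroids, and height $O(\ell^3)$ in deterministic polynomial time. For intersections of $\ell$ matroids, and more generally $\ell$-matchoids, we compute schedules of height $(1+\eps)(4\ell-1)$ in expected polynomial time, with an exponent independent of $\ell$.

The last algorithm also colors the intersection of $\ell$ matroids of chromatic number at most $\chi$ with $\lceil(1+\eps)(2\ell-1)\chi\rceil$ colors. This nearly matches the nonconstructive bound $(2\ell-1)\chi$ and answers a question of Arndt, Moseley, Pruhs, Swamy, and Zlatin, whose algorithm uses $\ell(\ell-1)\chi$ colors.
\end{abstract}

\section{Introduction}

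A perpetual schedule serves a fixed set of tasks forever, each at its own frequency. Tasks can often be served together, as long as they do not overuse any resource. A single resource is frequently described by a matroid, but a task typically needs several resources at once: a worker, a machine, and a room, or both ends of a communication link. We study how regularly such tasks can be served.

We work with \emph{combinatorial bamboo garden trimming} (CBGT) as formulated by Mendoza-Cadena, Merino, Nielsen, and Schewior~\cite{MMNS}. An instance consists of an independence system $(E,\I)$ on $n$ \emph{bamboos} and rational \emph{growth rates} $g(e)$, normalized so that $g$ lies in the convex hull of the incidence vectors of $\I$. All bamboos start at height $0$. In each step they grow, and then the bamboos of one independent set are cut back to $0$. The \emph{height} $h(\pi)$ of a schedule $\pi$ is the supremum of all heights that occur.

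The best possible guarantee is $2$ for matroids and $\Theta(\log n)$ for arbitrary systems~\cite{Cic,MMNS}. The classical way to interpolate between these is due to Jenkyns~\cite{Jen}: in an \emph{$\ell$-system}, any two maximal independent subsets of a set differ in size by a factor of at most $\ell$. Matroids are the $1$-systems, and intersections of $\ell$ matroids are $\ell$-systems. The second open problem of~\cite{MMNS} asks whether $\ell$-systems admit schedules whose height depends only on $\ell$.

In the related \emph{combinatorial pinwheel scheduling} problem (CPS), each element has a period $a(e)\in\N$. The instance is \emph{schedulable} if some valid schedule serves each $e$ in every $a(e)$ consecutive steps. Its \emph{density} is the least factor by which the above convex hull must be scaled to contain the vector $(1/a(e))_{e\in E}$.

\subsection{Our Contribution}

As posed, the question has a negative answer, even arbitrarily close to matroids.

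\begin{thm}\label{thm:no}
For every $\eps>0$, there are CBGT instances on $(1+\eps)$-systems with arbitrarily large $n$ in which every valid schedule has height at least $\frac{1}{1+\eps}\log_2\log_2 n-O_\eps(1)$.
\end{thm}

The construction exploits that a contraction of an $\ell$-system can be far from an $\ell$-system. Our main structural result shows that this is the only obstacle. The systems all of whose contractions are $\ell$-systems are exactly the \emph{$\ell$-extendible} systems of Mestre~\cite{Mestre} (Lemma~\ref{lem:ext}). They include intersections of $\ell$ matroids, matchings in hypergraphs of rank $\ell$, and stable sets in graphs without an induced $K_{1,\ell+1}$.

\begin{thm}\label{thm:yes}
Every CBGT instance on an $\ell$-extendible system has a valid schedule $\pi$ with $h(\pi)<2\ell$. Every CPS instance of density at most $1/(2\ell)$ on such a system is schedulable.
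\end{thm}

For $\ell=1$, this is the main theorem of~\cite{MMNS}. That proof uses the integrality of the matroid-intersection polytope, which is not available for $\ell\ge2$. We use topology instead. The pairs (bamboo, time) that are cut must form a face of one simplicial complex, and the pairs that are skipped must form a face of another. We bound the connectivity of both and apply the topological Hall theorem.

That proof gives no efficient algorithm, so we develop a separate method. Systems are given by independence oracles, and our algorithms output one period of a periodic schedule.

\begin{thm}\label{thm:algext}
For CBGT on $\ell$-extendible systems, a valid schedule of height $O(\ell^3)$ can be computed deterministically in polynomial time, with an exponent independent of $\ell$.
\end{thm}

Our main algorithmic result concerns \emph{$\ell$-matchoids}, in which each element is constrained by at most $\ell$ out of any number of matroids.

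\begin{thm}\label{thm:algmat}
Fix $\eps>0$. For CBGT on $\ell$-matchoids, a valid schedule of height at most $(1+\eps)(4\ell-1)$ can be computed in expected polynomial time, with an exponent depending only on $\eps$. It suffices that $g$ satisfies the rank inequalities of each matroid separately.
\end{thm}

If $g$ is scaled so that a nontrivial rank inequality is tight, every schedule has height at least $1$~\cite[Section 2.1]{MMNS}. So Theorem~\ref{thm:algmat} is also an $O(\ell)$-approximation. Under its weaker normalization, the height is optimal up to a factor of about $4$ (Section~\ref{sec:lbmat}).

The same algorithm applies to a well-studied coloring problem. The \emph{chromatic number} of a system is the least number of independent sets covering its ground set.

\begin{cor}\label{cor:color}
Fix $\eps>0$. Given $\ell$ matroids on $E$, each of chromatic number at most $\chi$, one can cover $E$ by $\lceil(1+\eps)(2\ell-1)\chi\rceil$ common independent sets in expected polynomial time, with an exponent depending only on $\eps$.
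\end{cor}

Aharoni, Berger, Guo, and Kotlar~\cite{ABGK} proved nonconstructively that $(2\ell-1)\chi$ sets suffice. Arndt, Moseley, Pruhs, Swamy, and Zlatin~\cite[Question 1]{AMPSZ} asked for an efficient algorithm that matches or nearly matches this bound, and they achieved $\ell(\ell-1)\chi$. An $O(\ell)$-approximation was later obtained for sufficiently large $\chi$~\cite{AAMPZ}.

Finally, the lower bound $\Omega(\log\ell)$ from~\cite{MMNS} is not the true dependence on $\ell$, even for matchoids.

\begin{thm}\label{thm:logsq}
There are CBGT instances on $\ell$-matchoids in which every valid schedule has height $\Omega(\log^2\ell/(\log\log\ell)^3)$.
\end{thm}

Table~\ref{tab} collects these bounds. We do not close the gaps between its last two columns.

\begin{table}[t]
\centering\small
\begin{tabular}{rccc}
\toprule
 & polynomial time & existence & lower bound\\
\midrule
$\ell$-systems, fixed $\ell>1$ & -- & $O(\log n)$ \cite{Cic,MMNS} & $\Omega(\log\log n)$ (Thm.~\ref{thm:no})\\
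$\ell$-extendible systems & $O(\ell^3)$ (Thm.~\ref{thm:algext}) & $2\ell$ (Thm.~\ref{thm:yes}) & $(\log\ell)^{2-o(1)}$ (Thm.~\ref{thm:logsq})\\
$\ell$-matchoids & $(4+\eps)\ell$ (Thm.~\ref{thm:algmat}) & $2\ell$ (Thm.~\ref{thm:yes}) & $(\log\ell)^{2-o(1)}$ (Thm.~\ref{thm:logsq})\\
\bottomrule
\end{tabular}
\caption{Height guarantees beyond matroids.}\label{tab}
\end{table}

\subsection{Further Related Work}

Bamboo garden trimming with one cut per step was introduced by G\k{a}sieniec et al.~\cite{Gas}. For pinwheel scheduling with one task per step, the density threshold is $5/6$~\cite{Kaw}. For matchings in graphs, height $4$ is achievable~\cite{Bik}. For a single matroid, Arndt, Moseley, and Pruhs~\cite{AMP} gave efficient algorithms for near-optimal height and for constant discrepancy.

The topological Hall theorem is due to Aharoni and Haxell~\cite{AH}, and its homological form to Meshulam~\cite{Mes}. Aharoni and Berger~\cite{AB} applied it to colorings of matroid intersections. Our Lemma~\ref{lem:eta} extends their connectivity bound from intersections of matroids to extendible systems.

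Our algorithms descend from Haxell's alternating-tree argument~\cite{Hax}. Annamalai~\cite{Ann} made that argument efficient for hypergraphs of fixed rank, using geometrically growing layers that are updated in batches. Graf, Harris, and Haxell~\cite{GHH} obtained an exponent independent of the degree for independent transversals in graphs. In those settings conflicts are pairwise, whereas ours may involve arbitrarily large circuits. Repeated random thinning, which we use inside the recursion, was used by Feige~\cite{Fei} for allocation problems.

\subsection{Overview}

Section~\ref{sec:prelim} fixes notation and states the topological tools. Section~\ref{sec:exist} proves Theorem~\ref{thm:yes}. Section~\ref{sec:alg} contains the algorithms, and Section~\ref{sec:lb} the lower bounds. Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[T]=\{1,\dots,T\}$, $A+e=A\cup\{e\}$, and $w(S)=\sum_{e\in S}w(e)$.

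\paragraph{Independence systems.}
An independence system is a downward-closed family $\I\subseteq2^E$ containing $\emptyset$. The \emph{rank} $r(S)$ is the largest size of an independent subset of $S$. The \emph{restriction} $\I[S]$ consists of the independent subsets of $S$. For $A\in\I$, the \emph{contraction} is $\I/A=\{I\subseteq E\setminus A: I\cup A\in\I\}$. For systems on disjoint ground sets, the \emph{direct sum} $\I\oplus\J$ consists of the unions $I\cup J$ with $I\in\I$ and $J\in\J$.

Let $\ell\in\N$. A system is \emph{$\ell$-extendible} if, whenever $A\subseteq B\in\I$ and $A+e\in\I$, there is $Z\subseteq B\setminus A$ with $|Z|\le\ell$ and $(B\setminus Z)+e\in\I$. Restrictions, contractions, and direct sums preserve this property.

An \emph{$\ell$-matchoid} is given by matroids $M_j$ on sets $E_j\subseteq E$ such that each element lies in at least one and at most $\ell$ of the $E_j$. A set $I$ is independent if $I\cap E_j$ is independent in $M_j$ for all $j$. An $\ell$-matchoid is $\ell$-extendible, since adding $e$ to $B$ creates at most one circuit in each of at most $\ell$ matroids, and none of these lies in $A+e$.

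\begin{lemma}\label{lem:ext}
For $\ell\in\N$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\I$ is $\ell$-extendible.
\item[(ii)] For all $A,B\in\I$, there is $Z\subseteq B\setminus A$ with $|Z|\le\ell|A\setminus B|$ and $(A\cup B)\setminus Z\in\I$.
\item[(iii)] Every contraction of $\I$, including $\I$ itself, is an $\ell$-system.
\end{enumerate}
\end{lemma}
\begin{proof}
To get (ii) from (i), insert the elements of $A\setminus B$ into $B$ one at a time, never deleting an element of $A$.

Property (ii) is inherited by contractions. If $A$ and $B$ are maximal independent subsets of the same set, then (ii) forces $Z=B\setminus A$, so $|B|\le\ell|A|$. This gives (iii).

Assume (iii), and let $A\subseteq B\in\I$ and $A+e\in\I$ with $e\notin B$. Choose a maximal $A'$ with $A\subseteq A'\subseteq B$ and $A'+e\in\I$. In $\I/A'$, the set $Z=B\setminus A'$ is independent, and $\{e\}$ is a maximal independent subset of $Z+e$. Hence $|Z|\le\ell$, which gives (i).
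\end{proof}

\paragraph{Schedules.}
A \emph{valid schedule} is an infinite sequence of independent sets. As in the definition of~\cite{MMNS}, heights are measured just before the cut. Thus, if $e$ is cut at consecutive times $t<t'$, it reaches height $(t'-t)g(e)$; time $0$ counts as a cut.\footnote{The estimate in~\cite[Section 3]{MMNS} and the definition in~\cite{AMP} count only the steps strictly between two cuts, which gives a value smaller by $g(e)$. Our upper bounds hold under either convention.} We discard bamboos of rate $0$, so all singletons are independent. The normalization implies
\begin{equation}\label{eq:rank}
g(S)\le r(S)\qquad\text{for all }S\subseteq E.
\end{equation}

\paragraph{Connectivity.}
View an independence system $\C$ on $V$ as a simplicial complex. Let $\eta(\C)$ be the least $k\ge0$ for which the reduced homology group $\tilde H_{k-1}(\C;\mathbb{Q})$ is nonzero, and let $\eta(\C)=\infty$ if there is none. So $\eta(\{\emptyset\})=0$, and cones have $\eta=\infty$. The K\"unneth formula for joins and the Mayer--Vietoris sequence give
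\begin{align}
\eta(\C\oplus\G)&=\eta(\C)+\eta(\G),\label{eq:join}\\
\eta(\C)&\ge\min\{\eta(\C[V\setminus\{v\}]),\ \eta(\C/\{v\})+1\}\qquad\text{if }\{v\}\in\C.\label{eq:mv}
\end{align}

\begin{thm}[Topological Hall theorem \cite{AH,Mes}; see {\cite[Section 3]{ABGK}}]\label{thm:hall}
Let $V_1,\dots,V_m$ be disjoint subsets of $V$. If $\eta(\C[\bigcup_{i\in J}V_i])\ge|J|$ for all $J\subseteq[m]$, then some set in $\C$ contains exactly one element of each $V_i$.
\end{thm}

\section{Existence of Height-$2\ell$ Schedules on Extendible Systems}\label{sec:exist}

We prove a slightly stronger statement than Theorem~\ref{thm:yes}.

\begin{thm}\label{thm:pin}
Let $(E,\I)$ be $\ell$-extendible, and let $a\in\N^E$ satisfy
\[
\sum_{e\in S}\frac{2}{a(e)+1}\le\frac{r(S)}{\ell}\qquad\text{for all }S\subseteq E.
\]
Then $(E,\I,a)$ is schedulable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:yes}]
Put $a(e)=\lceil2\ell/g(e)\rceil-1\ge1$. Then $2/(a(e)+1)\le g(e)/\ell$, so Theorem~\ref{thm:pin} applies by~\eqref{eq:rank}. Bamboo $e$ reaches height at most $a(e)g(e)<2\ell$. A CPS instance of density at most $1/(2\ell)$ satisfies $\sum_{e\in S}1/a(e)\le r(S)/(2\ell)$, so Theorem~\ref{thm:pin} applies to it as well.
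\end{proof}

We need one lemma about the pairs that are cut and one about the pairs that are skipped. Let $\G_a$ be the family of finite subsets of $\N$ that do not contain $a$ consecutive integers.

\begin{lemma}\label{lem:eta}
If $(E,\I)$ is $\ell$-extendible, then $\eta(\I)\ge r(E)/\ell$.
\end{lemma}

\begin{lemma}\label{lem:gap}
For every finite $S\subseteq\N$, we have $\eta(\G_a[S])\ge\bigl(1-\frac2{a+1}\bigr)|S|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pin}]
Fix a horizon $T$ and let $V=E\times[T]$. For $S\subseteq V$, write $S_t=\{e:(e,t)\in S\}$ and $S^e=\{t:(e,t)\in S\}$. Define
\[
\C=\{S\subseteq V: S_t\in\I\text{ for all }t\},\qquad
\G=\{S\subseteq V: S^e\in\G_{a(e)}\text{ for all }e\}.
\]
Both are direct sums, over times and over bamboos respectively. By~\eqref{eq:join} and the two lemmas, every $S\subseteq V$ satisfies
\[
\eta(\C[S]\oplus\G[S])\ \ge\ \sum_{t=1}^T\frac{r(S_t)}{\ell}+\sum_{(e,t)\in S}\Bigl(1-\frac{2}{a(e)+1}\Bigr)\ \ge\ |S|,
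\]
where $\C$ and $\G$ are placed on disjoint copies of $V$. Apply Theorem~\ref{thm:hall} to $\C\oplus\G$, with one part for each $v\in V$ consisting of the two copies of $v$. We obtain $S\in\C$ with $V\setminus S\in\G$. So $S_1,\dots,S_T$ are independent, and no $e$ is skipped $a(e)$ times in a row.

Such a sequence exists for every $T$, and its prefixes have the same properties. K\H{o}nig's lemma now gives an infinite schedule.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:eta}}

We use induction on $|E|$. Let $B$ be a largest independent set. If $B=E$, then either $E=\emptyset$ or $\I$ is a cone, and we are done. Otherwise pick $v\notin B$. The system $\I[E\setminus\{v\}]$ has rank $|B|$, so it has $\eta\ge|B|/\ell$ by induction. If $\{v\}\notin\I$, it equals $\I$. If $\{v\}\in\I$, then $v$ can be inserted into $B$ after at most $\ell$ deletions. Hence $\I/\{v\}$ has rank at least $|B|-\ell$, and $\eta(\I/\{v\})\ge|B|/\ell-1$ by induction. The claim follows from~\eqref{eq:mv}.\qed

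\subsection{Proof of Lemma~\ref{lem:gap}}

The homology of these complexes is well understood (see~\cite{Koz} for $a=2$); we give the short computation. The case $a=1$ is trivial, so let $a\ge2$. The complex $\G_a[S]$ is a direct sum over the maximal runs of consecutive integers in $S$. By~\eqref{eq:join}, it suffices to treat $\mathcal{P}_k=\G_a[\{1,\dots,k\}]$, which we do by induction on $k$. The claim holds for $k=0$, and $\mathcal{P}_k$ is a cone for $0<k<a$.

Let $k\ge a$ and $k'=\max\{k-a-1,0\}$. The faces $A$ with $A\cup\{1\}\in\mathcal{P}_k$ form a cone, so the reduced homology of $\mathcal{P}_k$ equals its homology relative to this cone. The remaining faces are exactly the sets $\{2,\dots,a\}\cup A'$ with $A'\in\G_a[\{a+2,\dots,k\}]$. Deleting one of $2,\dots,a$ from such a face gives a face of the cone. Hence the relative chain complex is the reduced chain complex of $\mathcal{P}_{k'}$, shifted by $a-1$. Therefore
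\[
\eta(\mathcal{P}_k)=a-1+\eta(\mathcal{P}_{k'})\ge\frac{a-1}{a+1}(a+1+k')\ge\frac{a-1}{a+1}\,k,
\]
as required.\qed

\section{Efficient Computation of Low-Height Schedules}\label{sec:alg}

Both algorithms solve a transversal problem. The ground set $V$ of a system is partitioned into $m$ \emph{windows}, and we seek an independent set with exactly one element in each window. A \emph{partial transversal} has at most one element in each window. We write $J(P)$ for the set of windows met by $P$, and $V(U)$ for the union of a set $U$ of windows.

\begin{prop}\label{prop:ext}
Suppose the system is $\ell$-extendible and $r(V(U))\ge100\ell^3|U|$ for every set $U$ of windows. Then an independent transversal can be found deterministically in time polynomial in $|V|$.
\end{prop}

\begin{prop}\label{prop:mat}
Fix $\eps\le1/3$ with $1/\eps\in\N$. Suppose the system is an $\ell$-matchoid, and we are given $w\in\mathbb{Q}_{>0}^V$ that satisfies the rank inequalities of each matroid. If every window has weight at least $(1+4\eps)(2\ell-1)$, then an independent transversal can be found in expected polynomial time, with an exponent depending only on $\eps$.
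\end{prop}

We first derive our results from these propositions.

\begin{proof}[Proof of Theorems~\ref{thm:algext} and~\ref{thm:algmat}]
Fix $\delta\le1/3$ with $1/\delta\in\N$. For Theorem~\ref{thm:algext}, we may assume $\ell\le n$, and we let $c=100\ell^3$. For Theorem~\ref{thm:algmat}, let $c=(1+4\delta)(2\ell-1)$.

Put $g'(e)=(g(e)+\delta/n)/(1+\delta)$. This is a convex combination of $g$ and incidence vectors of singletons, so it satisfies the rank inequalities assumed of $g$. The numbers $L_e=\lceil c/g'(e)\rceil$ are polynomially bounded. Let $T$ be the least multiple of $(1/\delta)!$ that is at least $\max_eL_e^2$.

For each $e$, split $\{e\}\times[T]$ into windows of consecutive times with lengths between $L_e$ and $(1+\delta)L_e$. This is possible: if $L_e\le1/\delta$, then $L_e$ divides $T$, and otherwise $T\ge L_e^2$ is a sum of terms $L_e$ and $L_e+1$.

On $V=E\times[T]$, take the direct sum of $T$ copies of $\I$, and put $w(e,t)=g'(e)$. Every window has weight at least $c$. In the extendible case, \eqref{eq:rank} gives $r(V(U))\ge w(V(U))\ge c|U|$. So Proposition~\ref{prop:ext}, or Proposition~\ref{prop:mat} with parameter $\delta$, yields an independent transversal. Repeating it with period $T$ gives a valid schedule. Since $L_eg'(e)<c+g'(e)$ and $g'(e)\le1$, bamboo $e$ reaches height at most
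\[
\bigl(2(1+\delta)L_e-1\bigr)(1+\delta)g'(e)\le(1+\delta)(1+2\delta)(2c+1).
\]
Both theorems follow by taking $\delta$ small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:color}]
We may assume $\chi\le|E|$. Let $T=\lceil(1+\eps)(2\ell-1)\chi\rceil$, and take the direct sum of $T$ copies of the intersection on $E\times[T]$. The constant vector $w=1/\chi$ satisfies all rank inequalities. Apply Proposition~\ref{prop:mat} with a parameter at most $\eps/4$ to the windows $\{e\}\times[T]$.
\end{proof}

\subsection{Extendible Systems: Proof of Proposition~\ref{prop:ext}}

To extend a partial transversal to new windows, we reserve a pool $X$ of candidates in those windows. We then recursively replace most of the old elements by new ones that are compatible with the pool. The few old elements that remain cannot block the whole pool.

Compatibility with the pool is an extra constraint, so we need a hypothesis that survives adding it. Say that a system $\J$ on $V$ has \emph{defect at most $\xi$} if:
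\begin{enumerate}
\item[(a)] for all $A,B\in\J$, there is $Z\subseteq B\setminus A$ with $|Z|\le\ell|A\setminus B|+\xi$ and $(A\cup B)\setminus Z\in\J$;
\item[(b)] for every set $U$ of windows, $V(U)$ has rank at least $100\ell^3|U|-\xi$ in $\J$.
\end{enumerate}
The input has defect $0$ by Lemma~\ref{lem:ext}. A set $Z$ as in (a) can be found greedily. Indeed, extend $A$ to a maximal independent $A^*\subseteq A\cup B$. Applying (a) to $A^*$ and $B$ shows that $Z=B\setminus A^*$ is small enough.

\begin{lemma}\label{lem:defect}
Let $\J$ have defect at most $\xi$, and let $X,Y\in\J$. Then
\[
\J_{X,Y}=\{S\subseteq V: S\cup X\in\J\text{ and }S\cup Y\in\J\}
\]
has defect at most $3\xi+\ell(|X|+|Y|)$.
\end{lemma}
\begin{proof}
Let $A,B\in\J_{X,Y}$. Apply (a) to $A\cup X$ and $B\cup X$. After deleting at most $\ell|A\setminus B|+\xi$ elements from $A\cup B$, we get $B'\supseteq A$ with $B'\cup X\in\J$. Now apply (a) to $A\cup Y$ and $B'$. After at most $\ell|Y|+\xi$ further deletions outside $A$, we get a set in $\J_{X,Y}$. This proves (a) for $\J_{X,Y}$.

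For (b), take a largest $B\in\J[V(U)]$. Apply (a) to $X$ and $B$, and then to $Y$ and what remains of $B$. This removes at most $2\xi+\ell(|X|+|Y|)$ elements and leaves a set in $\J_{X,Y}$.
\end{proof}

The procedure $\textsc{Extend}(\J,U,P)$ receives a partial transversal $P\in\J$ and a nonempty set $U$ of windows disjoint from $J(P)$, where $\J$ has defect at most $\xi=8\ell^2|U|$. It returns a partial transversal in $\J$ that meets all windows of $J(P)$, at least $|U|/4$ windows of $U$, and no others.
\begin{enumerate}
\item Greedily build $X\in\J[V(U)]$ with $|X|=32\ell^2|U|$ and at most $64\ell^2$ elements per window. Set $Y\gets P$ and $D\gets\emptyset$.
\item While $|Y|\ge8\ell|U|$: set $D\gets\textsc{Extend}(\J_{X,Y},J(Y),D)$, and delete from $Y$ the elements whose windows are now in $J(D)$.
\item Greedily add elements of $X$ to $Y\cup D$. Keep one element per window met, and return the result.
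\end{enumerate}

\paragraph{Correctness.}
Suppose Step~1 gets stuck. Fewer than $|U|/2$ windows are full, so by (b) the others contain a set $B\in\J$ with $|B|\ge50\ell^3|U|-\xi$. No element of $B\setminus X$ can be added to $X$, so (a) gives $|B|\le\ell|X|+\xi$. Thus $50\ell^3\le32\ell^3+16\ell^2$, a contradiction.

In Step~2, we always have $D\in\J_{X,Y}$, and $J(Y)$ and $J(D)$ partition $J(P)$. The recursive call is legal because, by Lemma~\ref{lem:defect}, the defect of $\J_{X,Y}$ is at most
\[
(24\ell^2+32\ell^3)|U|+\ell|Y|\le7\ell^2|Y|+\ell|Y|\le8\ell^2|Y|.
\]

In Step~3, property (a) for $Y\cup D$ and $X\cup D$ shows that at most $\ell|Y|+\xi\le16\ell^2|U|$ elements of $X$ are rejected. At least $16\ell^2|U|$ are accepted, and these meet at least $|U|/4$ windows.

\paragraph{Running time.}
Let $Q(u)$ be the largest number of queries and set operations in a call with $|U|=u$. Let $Q_0$ be a polynomial bound on those made outside its recursive calls. The recursive calls have at least $8u$ windows each, and this number drops by a factor of $3/4$ or less from one call to the next. A query to $\J_{X,Y}$ costs two queries to $\J$. Downward induction on $u\le m$ gives
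\[
Q(u)\le Q_0+2\sum_{i\ge0}2Q_0\Bigl(\frac{m}{8u}\Bigr)^2\Bigl(\frac34\Bigr)^{2i}\le2Q_0\Bigl(\frac mu\Bigr)^2 .
\]
Starting from $P=\emptyset$, at most $m$ calls on the input system produce a transversal.\qed

\subsection{Matchoids: Proof of Proposition~\ref{prop:mat}}

The pool above is wasteful, because it allows each remaining old element to block $\ell$ candidates. We now make the pool random and thin it out as the set $Y$ of old elements shrinks. In the end, $Y$ blocks only about $|Y|$ candidates, however the recursion has chosen $Y$.

Let the matroids be $M_j$ on $V_j$, and let $r_j(S)$ be the rank of $S\cap V_j$ in $M_j$. Put
\[
\kappa=2\ell-1,\qquad\rho(S)=\sum_jr_j(S),\qquad\sigma(S)=\bigcup_j\operatorname{span}_{M_j}(S\cap V_j).
\]
Call $D$ \emph{free over} $F$ if $r_j(F\cup D)=r_j(F)+|D\cap V_j|$ for all $j$. The sets free over $\emptyset$ are the independent sets, and $\{v\}$ is free over $F$ exactly when $v\notin\sigma(F)$. Freeness is preserved when $D$ or $F$ shrinks. Moreover,
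\begin{equation}\label{eq:free}
A\text{ free over }F\ \text{ and }\ D\text{ free over }F\cup A\quad\Longrightarrow\quad A\cup D\text{ free over }F.
\end{equation}

By decreasing $w$, we may assume that every window has weight exactly $(1+4\eps)\kappa$. We use constants that depend only on $\eps$. Let $s_0$ be a sufficiently large integer, and put
\[
K=3+1/\eps,\qquad\alpha=2^{-(1-\eps/2)s_0}.
\]
Fix a rational $\mu$ with $0<\mu\le\eps\alpha/(12(K+3))$, and put $\nu=\eps\mu/4$.

The procedure $\textsc{Augment}(F,U,P)$ receives a set $F\subseteq V$, a partial transversal $P$ free over $F$, and a nonempty set $U$ of windows disjoint from $J(P)$, such that
\begin{equation}\label{eq:budget}
\rho(F)\le(1+2\eps)\kappa|U|.
\end{equation}
It returns a partial transversal free over $F$ that meets all windows of $J(P)$, at least $\nu|U|$ windows of $U$, and no others. At most $m$ calls with $F=\emptyset$ then produce an independent transversal.

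Fix one call. For $Z\subseteq V$, let $\beta(Z)$ be the union of $\sigma(F\cup Z)$ and the windows that meet $Z$. We first find a distribution of candidates of which small sets block little.

\begin{lemma}\label{lem:dist}
In polynomial time, one can compute a probability distribution $p$ on $V(U)$ with
\[
p(\beta(Z))\le\frac{(K+3)|Z|}{\eps|U|}\qquad\text{for all }Z\subseteq V.
\]
\end{lemma}
\begin{proof}
By submodular minimization~\cite{Sch}, find for each $j$ a set $H_j$ that maximizes $w(H_j)-Kr_j(H_j)$ subject to $F\cap V_j\subseteq H_j\subseteq V_j$. Let $H=\bigcup_jH_j$.

Comparing $H_j$ with $F\cap V_j$ and using $w(H_j)\le r_j(H_j)$ gives $(K-1)w(H_j)\le Kr_j(F)$. Since $K/(K-1)=(1+3\eps)/(1+2\eps)$, inequality~\eqref{eq:budget} yields $w(H)\le(1+3\eps)\kappa|U|$. Thus $V(U)\setminus H$ has weight at least $\eps\kappa|U|$. Let $p$ be proportional to $w$ on this set.

Comparing $H_j$ with the span of $H_j\cup(Z\cap V_j)$ shows that this span has weight at most $K|Z\cap V_j|$ outside $H_j$. Summing over $j$ gives $w(\sigma(F\cup Z)\setminus H)\le K\ell|Z|\le K\kappa|Z|$. The windows meeting $Z$ have total weight at most $3\kappa|Z|$.
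\end{proof}

\paragraph{The procedure.}
Let $z=\lceil\mu|U|\rceil$ and $z'=\lfloor(1+\eps)z\rfloor$, so that $\nu|U|\le\eps z/4$. Let $s_1$ be the least $s\ge s_0$ with $2^sz\ge|V|$. The pool $X$ is now a sequence, possibly with repetitions; in set expressions it stands for its set of entries. We use the following operation.

\begin{quote}
\textsc{Relocate}: Let $U'=(U\setminus J(D))\cup J(Y)$, and set $D\gets\textsc{Augment}(F\cup X\cup Y,U',D)$. Delete from $Y$ the elements whose windows are now in $J(D)$. If $|J(D)\cap U|\ge\nu|U|$, end the current call and return $Y\cup D$.
\end{quote}

The call repeats the following \emph{attempt} until it returns.
\begin{enumerate}
\item Set $Y\gets P$ and $D\gets\emptyset$.
\item For $s=s_1,s_1-1,\dots,s_0$:
\begin{enumerate}
\item Replace $X$ by $2^sz$ independent samples. They are drawn from $p$ if $s=s_1$, and uniformly from the entries of the previous $X$ otherwise.
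\item While $|Y|\ge2^sz/\eps$, \textsc{Relocate}.
\end{enumerate}
\item Draw $x_1,\dots,x_{z'}$ independently and uniformly from the entries of $X$. Replace $X$ by this sequence, keeping only the first sample in each window.
\item Set $A\gets\emptyset$. Scan $X$ in order, adding $x$ to $A$ whenever $x\notin\sigma(F\cup Y\cup A)$.
\begin{enumerate}
\item If $|A|\ge\nu|U|$, return $Y\cup D$ together with the elements of $A$ whose windows are not in $J(D)$.
\item Otherwise, if $|Y|\ge z$, \textsc{Relocate} and repeat Step~4.
\item Otherwise the attempt \emph{fails}.
\end{enumerate}
\end{enumerate}

We analyze the procedure by downward induction on $|U|\le m$. So we may assume that legal calls with more windows are correct and terminate almost surely.

\begin{lemma}\label{lem:correct}
Every recursive call is legal and has $|U'|\ge(1+\mu/2)|U|$. Any set returned has the required properties.
\end{lemma}
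\begin{proof}
After the first sampling in an attempt, the sets $X$ and $Y$ only shrink. So $D$ remains a partial transversal that is free over $F\cup X\cup Y$. Also, $J(Y)$ and $J(D)$ remain disjoint, and $J(P)\subseteq J(Y\cup D)\subseteq J(P)\cup U$. The set $Y\subseteq P$ is free over $F$. In Step~4, $A$ is free over $F\cup Y$ and meets $|A|$ windows of $U$. By~\eqref{eq:free}, both kinds of output are as required.

It remains to check the size of $U'$ and condition~\eqref{eq:budget}. Whenever \textsc{Relocate} starts, we have $|Y|\ge z$ and $|U'|\ge(1-\nu)|U|+|Y|\ge(1+\mu/2)|U|$. We claim that
\begin{equation}\label{eq:layer}
\rho(F\cup X\cup Y)-\rho(F)\le(1+\eps)\kappa|Y|.
\end{equation}
In Step~2, this holds because $|X|\le\eps|Y|$ and each element adds at most $\ell\le\kappa$ to $\rho$. In Step~4, each element of $X\setminus A$ is spanned by $F\cup Y\cup A$ in one of its matroids, so it adds at most $\ell-1$. Since $|X|\le(1+\eps)|Y|$ and $|A|\le\eps|Y|$, the left side of~\eqref{eq:layer} is at most
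\[
\ell|Y|+(\ell-1)|X|+|A|\le(\kappa+\eps\ell)|Y|\le(1+\eps)\kappa|Y|.
\]
Finally, $(1+2\eps)\nu|U|\le\eps|Y|$. Adding~\eqref{eq:budget} and~\eqref{eq:layer} therefore gives
\[
\rho(F\cup X\cup Y)\le(1+2\eps)\kappa\bigl((1-\nu)|U|+|Y|\bigr)\le(1+2\eps)\kappa|U'|.\qedhere
\]
\end{proof}

The recursive calls see the pool, so the final $Y$ depends on it. We handle this by union bounds. Thinning the pool gradually keeps the number of relevant sets small compared with the sample size.

\begin{lemma}\label{lem:success}
Each attempt fails with probability at most $1/2$.
\end{lemma}
\begin{proof}
Suppose $z=1$. Then failure requires $Y=\emptyset$ and $A=\emptyset$. This is impossible, because $p(\beta(\emptyset))=0$ implies $x_1\notin\sigma(F)$. So let $z\ge2$, whence $z\le2\mu|U|$. Call $Z$ \emph{small} if $|Z|\le3z$. By Lemma~\ref{lem:dist} and the choice of $\mu$, every small $Z$ has $p(\beta(Z))\le\alpha/2$.

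\emph{Step 2.} Let $G_{s_1}=V$. For $s<s_1$, let $G_s$ be the set $X\cup Y$ just before the sampling in round $s$. These sets shrink as $s$ decreases, and $|G_s|\le2^{s+2}z/\eps$. Using $\sum_{i\le b}\binom ai\le(\mathrm{e}a/b)^b$, we see that $G_s$ has at most $(2^{s+2}/\eps)^{3z}$ small subsets.

Write $i=s-s_0$ and $\Delta_s=\alpha/(4(i+1)^2)$, so that $\sum_s\Delta_s<\alpha/2$. Call round $s$ \emph{good} if, for every small $Z\subseteq G_s$, the fraction of the new samples that lie in $\beta(Z)$ is at most $\alpha/2+\sum_{s'=s}^{s_1}\Delta_{s'}$.

Condition on the history before round $s$, and suppose all earlier rounds were good. Fix a small $Z\subseteq G_s$. Each sample lies in $\beta(Z)$ with probability at most $\alpha/2+\sum_{s'=s+1}^{s_1}\Delta_{s'}\le\alpha$. By the Chernoff bound, the observed fraction exceeds this value by more than $\Delta_s$ with probability at most $\exp(-2^sz\Delta_s^2/(3\alpha))$. So round $s$ is not good with probability at most
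\[
\left[\Bigl(\frac{2^{s_0+i+2}}{\eps}\Bigr)^3\exp\Bigl(-\frac{2^{\eps s_0/2}\,2^i}{48(i+1)^4}\Bigr)\right]^z\le2^{-i-3}.
\]
The last inequality holds for all $i\ge0$ once $s_0$ is large enough. Hence the probability that some round is executed and is not good is at most $1/4$.

\emph{Steps 3 and 4.} Condition on a history that reaches Step~3 with all rounds good. At this point $|Y|<2^{s_0}z/\eps$, so $Y$ has at most $(6\cdot2^{s_0}/\eps)^{z-1}$ subsets $Y^*$ of size at most $z-1$. Fix one of them. Call the index $k$ \emph{lost} if
\[
x_k\in\beta(Y^*\cup\{x_1,\dots,x_{k-1}\}).
\]
The argument of $\beta$ is a small subset of $G_{s_0}$. So, given the earlier samples, $k$ is lost with probability at most $\alpha$.

Suppose the attempt fails with $Y=Y^*$. If $k$ is not lost, then $x_k$ is kept in Step~3 and added to $A$ in the last scan. Since $|A|<\eps z/4$, more than $z'-\eps z/4>z-1+3\eps z/4$ indices are lost. There are at most $4^z$ sets of indices. A union bound over these sets and over $Y^*$ bounds the probability of failure by
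\[
\Bigl(\frac{6\cdot2^{s_0}}{\eps}\Bigr)^{z-1}4^z\,\alpha^{\,z-1+3\eps z/4}
\le\Bigl(\frac{24}{\eps}\Bigr)^z2^{\,s_0z\left(\frac\eps2-(1-\frac\eps2)\frac{3\eps}4\right)}
\le\Bigl(\frac{24}{\eps}\,2^{-\eps s_0/8}\Bigr)^z,
\]
where we used $\eps\le1/3$. This is at most $1/4$ for large $s_0$.
\end{proof}

\paragraph{Running time.}
Apart from its recursive calls, an attempt takes expected polynomial time. Choose $\gamma=\gamma(\eps)$ so large that $(1+\mu/2)^{-\gamma}\sum_{i\ge0}(1-\nu)^{i\gamma}\le1/4$. We claim that a call with $|U|=u$ makes at most $4(m/u)^\gamma$ attempts in expectation, including those in nested calls.

Within one attempt, each recursive call removes at least a $\nu$-fraction of $U'$, and each has $|U'|\ge(1+\mu/2)u$. So the sum of $4(m/|U'|)^\gamma$ over these calls is always at most $(m/u)^\gamma$. By induction, one attempt accounts for at most $1+(m/u)^\gamma$ attempts in expectation. By Lemma~\ref{lem:success}, the whole call accounts for at most twice as many, which proves the claim and Proposition~\ref{prop:mat}.\qed

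\section{Lower Bounds}\label{sec:lb}

As in~\cite{MMNS}, we use instances with equal rates that are hard to cover. If all rates equal $g_0$ and no $k$ independent sets cover $E$, then some bamboo is not cut in the first $k$ steps and reaches height $(k+1)g_0$. Since $\I$ is downward-closed, the rates are normalized whenever some random independent set contains each element with probability at least $g_0$.

\subsection{General $\ell$-Systems}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
We may assume $b=1/\eps\in\N$. We construct systems $\I_k$ on $n_k$ elements. The system $\I_0$ has one element, which is independent. The ground set of $\I_{k+1}$ consists of
\[
m_k=2^{k+1}b\,n_k+1
\]
disjoint copies of that of $\I_k$. A set is independent if it is independent within every copy and is disjoint from at least one copy.

\emph{No $k$ independent sets cover the ground set of $\I_k$.} This is clear for $k=0$. If $k+1$ sets covered the ground set of $\I_{k+1}$, then the last set would miss some copy, and the other $k$ sets would cover that copy.

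\emph{$\I_k$ is a $(1+\eps)$-system.} Say that an independent set $I$ \emph{blocks} $e$ if $I+e$ is dependent. We show by induction that every $I\in\I_k$ blocks at most $(1-2^{-k})\eps|I|$ elements. This holds for $k=0$. A set $I\in\I_{k+1}$ blocks at most $(1-2^{-k})\eps|I|$ elements through the constraints inside the copies. It blocks further elements only if it meets all copies but one, and these elements lie in the remaining copy. Their number is then at most
\[
n_k=2^{-k-1}\eps(m_k-1)\le2^{-k-1}\eps|I|,
\]
which completes the induction. A maximal independent subset $I$ of $S$ blocks all of $S\setminus I$, so $|S|\le(1+\eps)|I|$.

\emph{The height.} By the last inequality, some independent set has at least $n_k/(1+\eps)$ elements. The automorphism group of $\I_k$ is transitive, so the image of this set under a random automorphism contains each element with probability at least $1/(1+\eps)$. With all rates equal to $1/(1+\eps)$, every schedule thus has height at least $(k+1)/(1+\eps)$.

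Finally, $n_{k+1}\le2^{k+2}b\,n_k^2$. So $u_k=2^{k+3}b\,n_k$ satisfies $u_{k+1}\le u_k^2$, and $n_k\le(8b)^{2^k}$. Therefore $k\ge\log_2\log_2n_k-\log_2\log_2(8b)$.
\end{proof}

These systems are far from extendible. After contracting one element from each of $m_k-2$ copies in $\I_{k+1}$, any single element of one remaining copy blocks the whole other copy.

\subsection{Matchoids}\label{sec:lbmat}

Under the weaker normalization of Theorem~\ref{thm:algmat}, linear height is unavoidable. Let $E$ be the set of lines of a projective plane of order $\ell-1$. For each point, impose a rank-one matroid on the $\ell$ lines through it. The rates $1/\ell$ satisfy all rank inequalities of these matroids. Only one line can be cut per step, so the height is at least $(\ell^2-\ell+1)/\ell>\ell-1$.

For the standard normalization, we use a sparse lattice version of the classical Borsuk graph (see~\cite{Mat}).

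\begin{proof}[Proof of Theorem~\ref{thm:logsq}]
Let $k\ge2$, $d=k+1$, and $s=\lfloor\sqrt{2d\ln k}\rfloor$. Let $\Sigma$ be the boundary of the cube $[-d,d]^d$, and let $E=\Sigma\cap\mathbb{Z}^d$. Join $y,y'\in E$ if $y+y'$ lies in $\{-1,0,1\}^d$ and has at most $s$ nonzero entries. This graph has no loops, and its maximum degree is at most $\Delta=(2d+1)^s$. Its stable sets form a $\Delta$-matchoid, with a rank-one matroid for each edge.

For $u\in\{-1,1\}^d$, the set $\{y\in E:\langle u,y\rangle>d/2\}$ is stable. Let $u$ be uniformly random and fix $y\in E$. Some coordinate of $y$ equals $\pm d$, and it contributes $d$ to $\langle u,y\rangle$ with probability $1/2$. Independently, the other coordinates contribute a nonnegative sum with probability at least $1/2$. So the rates $g(y)=1/4$ are normalized.

Suppose that stable sets $I_1,\dots,I_k$ cover $E$. For $x\in\Sigma$, let $p_x$ be the distribution on $E$ obtained by rounding each $x_i$ independently to $\lfloor x_i\rfloor$ or $\lceil x_i\rceil$ with mean $x_i$. The map $x\mapsto(p_x(I_1),\dots,p_x(I_k))$ is continuous on the $k$-sphere $\Sigma$. By the Borsuk--Ulam theorem, it takes the same value at some pair $x,-x$. For some $j$, both $I_j$ and $-I_j$ therefore have $p_x$-measure at least $1/k$.

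Work within the support of the product measure $p_x$, and let $\phi$ be the Hamming distance to $I_j$. By McDiarmid's inequality~\cite{McD}, $\phi$ deviates from its mean by at least $\lambda$ in a given direction with probability at most $\exp(-2\lambda^2/d)$. Since $\phi$ vanishes on $I_j$, its mean is at most $\sqrt{(d\ln k)/2}$. Likewise, the minimum of $\phi$ on $-I_j$ exceeds the mean by at most $\sqrt{(d\ln k)/2}$. So there are $y,y'\in I_j$ such that $y$ and $-y'$ lie in the support and differ in at most $s$ coordinates. Then $y$ and $y'$ are adjacent, a contradiction.

Every schedule thus has height at least $(k+1)/4$. Since $\ln\Delta=O(\sqrt k\,(\ln k)^{3/2})$, we can have $\Delta\le\ell$ with $k=\Omega(\log^2\ell/(\log\log\ell)^3)$.
\end{proof}

\section{Open Problems}\label{sec:open}

For fixed $\ell>1$, the worst-case height on $\ell$-systems lies between $\Omega(\log\log n)$ and $O(\log n)$.

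\begin{problem}
Do $2$-systems always admit schedules of height $O(\log\log n)$?
\end{problem}

On $\ell$-extendible systems, it lies between $(\log\ell)^{2-o(1)}$ and $2\ell$. A polylogarithmic upper bound would also bound the ratio of the chromatic number of a graph to its fractional chromatic number polylogarithmically in the maximum degree.

\begin{problem}
What is the optimal height guarantee for $\ell$-extendible systems? Can height $O(\ell)$ be achieved on all of them in polynomial time?
\end{problem}

\end{document}
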